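# Subtree Mode at Every Rank: Optimal Frequency Selection after Linear Preprocessing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou et al. showed that a leaf-colored tree with N nodes can be preprocessed in O(N) time so that the most frequent color of any subtree is returned in O(1) time. We show that the same preprocessing time and space suffice for the entire frequency ranking of every subtree. For any k given at query time, we list the k most frequent colors in O(k) time, and we return the k-th one directly in O(log(2 + log k / log log N)) time. We prove a matching cell-probe lower bound. For the mode alone, we reduce the space from O(N) words to the leaf colors plus O(N) bits, keeping linear preprocessing and constant query time.

## 1. Previous work and new results

Let T be a rooted tree with N nodes and n leaves. Each leaf has a color in {0,…,Δ−1}, where Δ ≤ N. The *frequency* of a color at a node v is the number of leaves of that color in the subtree of v. Write |v| for the number of leaves in that subtree and d(v) for the number of distinct colors in it.

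We use the word RAM with Θ(log N)-bit words. Logarithms are binary, and N is assumed to exceed a suitable constant.

### Previous work

**Subtree mode.** The main theorem of Zhou et al. [1] returns the mode of any subtree and its frequency in O(1) time, using O(N) preprocessing time and O(N) words. For the k most frequent colors they need O(kN) time and space, with k fixed in advance. They also ask whether a structure of size o(N) is possible. The recent follow-up [2] gives nearly optimal dynamic trade-offs and quotes [1] for the static problem.

**Top-k listing.** On suffix trees, listing the k most frequent colors is top-k document retrieval by term frequency. Building on Hon, Shah and Vitter [3], Navarro and Nekrich [4] obtained linear space and optimal query time. Their central structure takes O(N log N) time to build [4, Theorem 4 of the arXiv version]. Shah et al. [5] answer in O(k) time once the node is known. Linear construction time was obtained in [1] for constant k only. In compressed space, [6] uses O(log log N) bits per symbol on top of a compressed suffix array.

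**Selection.** Munro, Navarro, Shah and Thankachan [7] return the k-th ranked document at a given node in O(log k) time with O(N) words, or in O(1 + log k / log log N) time with O(N log^ε N) words. They allow general relevance functions, and they show that the latter time is optimal for their problem in near-linear space.

### New results

Define

$$\rho(k)=\log\Bigl(2+\frac{\log k}{\log\log N}\Bigr).$$

**Theorem 1.** In O(N) deterministic time one can build a structure of O(N) words with the following properties. It fixes, for each node v, an ordering π_v of the d(v) colors below v by nonincreasing frequency. Given v and any k ≤ d(v), it supports:

- **select(v,k):** return π_v(k) and its frequency, in O(ρ(k)) worst-case time;
- **top(v,k):** return π_v(1),…,π_v(k) and their frequencies, in O(1) worst-case time per color.

The case k = 1 is the main theorem of [1]. Selection takes constant time for all k ≤ log^{O(1)} N, and O(log log N) time for every k.

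| Source | Words | Construction | top | select |
|---|---|---|---|---|
| [1], ranks k ≤ K | O(KN) | O(KN) | O(k) | O(1) |
| [4] | O(N) | O(N log N) for the grid | O(k) plus pattern search | – |
| [7] | O(N) | – | – | O(log k) |
| [7] | O(N log^ε N) | – | – | O(1 + log k / log log N) |
| **Theorem 1** | **O(N)** | **O(N)** | **O(k)** | **O(ρ(k))** |

Our selection time is the logarithm of the faster bound in [7], within the space of their smaller structure. This uses two features of the subtree mode problem: scores are counts, and ties may be broken arbitrarily. The resulting time is optimal.

**Theorem 2.** Let 1 ≤ K ≤ N. Consider a deterministic cell-probe structure with N log^{O(1)} N cells of Θ(log N) bits that answers select(v,k) for all k ≤ K on trees with at most N nodes. It needs Ω(ρ(K)) probes in the worst case. This holds on caterpillars, for any tie-breaking, and even if only the color or only the frequency is returned.

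Our last theorem answers the space question of [1]. In it, T is ordered, nodes are named by preorder rank, and leaves are numbered from left to right.

**Theorem 3.** In O(N) time one can build an encoding of O(N) **bits** that answers the following in O(1) time, without access to the colors. Given v, it returns the frequency of the mode of v and a leaf below v whose color is a mode. Hence the bounds of the main theorem of [1] are achievable with a structure of n⌈log Δ⌉ + O(N) bits.

Queries at the leaves recover the coloring, so n log Δ bits are necessary. The space is therefore optimal up to O(N) additive bits. It is o(N) words whenever Δ = N^{o(1)}.

**Corollary 4.** Documents of total length N over an integer alphabet of size N^{O(1)} can be indexed in O(N) words and O(N) time with high probability. For a pattern of length m and any k, the index lists the top k documents by term frequency in O(m+k) time, and it selects the k-th in O(m+ρ(k)) time.

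*Proof.* Build the generalized suffix tree with hashed child pointers, and color its leaves by document, as in [1, Section 5]. Apply Theorem 1 and query the locus of the pattern. ∎

**Outline.** We sweep each heavy path from bottom to top and record how the ranking changes. Done color by color, this takes Θ(N log N) changes in the worst case. Section 3 groups them into O(N) events. Section 4 stores the history so that a rank-k query needs at most three predecessor searches, each over a distance of only O(k² log³ N).

## 2. Tools

Let g be the least power of two that is at least log N, and let **L = g³**. We use radix sort and the following deterministic results. As usual, constants depending only on the word size are available.

- **Small sets** [8]. A set of log^{O(1)} N integers with satellite data supports insertion, deletion, predecessor and successor in O(1) time and linear space.
- **Dictionaries** [9]. A static dictionary on m keys, with O(m) space and O(1) lookup time, can be built in O(m log m) time.
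- **Bit vectors** [10]. A packed vector of O(N) bits can be given constant-time rank and select in O(N/log N) time and words, after a shared o(N)-time precomputation.
- **Persistence** [11]. A linked structure of bounded in-degree can be made partially persistent, at O(1) amortized time and space per pointer change and O(1) worst-case time per step in any version.

The next two lemmas adapt standard techniques. We prove them because we need linear construction time summed over many instances, some of them tiny. The first is a distance-sensitive form of Willard's y-fast trie [12]; compare [13].

**Lemma 5 (search near a finger).** Let X, F ⊆ {0,…,N} be given in sorted order. In O(1+|X|+|F|g²) time one can build a structure for the following query. Given t and r such that [t−r,t] contains a point of F ∪ {0}, it returns the largest element of X that is at most t, if there is one. The query time is O(ρ(r+1)).

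*Proof.* Let Y consist of 0, the points of F, and every g²-th element of X. The points of Y cut X into buckets of at most g² elements. Store each bucket as a small set, together with the last element of X before it. It remains to find the predecessor y of t in Y. We know that t−y ≤ r, and we may assume r ≤ N.

If Y = {0}, nothing more is needed. Otherwise |Y| = O(|F|+|X|/g²). A *level-h interval* has the form [ig^h,(i+1)g^h), for 0 ≤ h ≤ ⌈log_g(N+1)⌉. Put every such interval that meets Y into a dictionary. Store with it the positions in Y of its first and last points, and a small set of its nonempty children. There are O(|Y|g) such intervals, so this takes O(|Y|g²) time.

For a query, find the least h with g^h > r, using a small set of the powers of g. If the level-h interval containing t misses Y, then y is the last point of the preceding level-h interval.

Otherwise, binary search over the levels 0,…,h finds the lowest interval I that contains t and meets Y. If I has level 0, then y = t. If not, the child of I containing t is empty, and y is the last point of the nearest nonempty child to its left. If there is no such child, y immediately precedes the first point of I in Y.

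The time is O(log(2+h)) = O(ρ(r+1)). ∎

The second lemma uses the snapshot and word-packing method of searchable partial sums and range selection [14, 15].

**Lemma 6 (history of a short vector).** A vector x of dimension log^{O(1)} N starts at zero and undergoes m updates x_a ← x_a+z with |z| ≤ L. Its entries remain nonnegative integers with sum O(N). After a shared o(N)-time precomputation, one can build in O(1+m) time a structure for the following O(1)-time query.

Given τ and k, let x be the vector after τ updates, and suppose 1 ≤ k ≤ Σx_a. The query returns:

- the least a with x_1+…+x_a ≥ k;
- the offset k−(x_1+…+x_{a−1});
- the last update to coordinate a among the first τ updates.

*Proof.* Let b = ⌈log^{1/4} N⌉, and first suppose that the dimension is b.

Cut the updates into chunks of b². A chunk is encoded in O(b² log log N) = o(log N) bits. For any prefix of a chunk, a shared table gives its last update to coordinate a, if any, and its contribution ε_a to the a-th prefix sum. We have |ε_a| ≤ M, where M = b²L.

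At the start of each chunk, store a snapshot containing:

- the prefix sums S_0 = 0, S_1,…,S_b;
- a small set of their distinct values, each with its least index;
- the last update to each coordinate;
- for each p, a word W_p listing all differences S_a−S_p, clipped to [−2M−1, 2M+1].

A snapshot takes O(b²) time, which we charge to the preceding chunk. The initial snapshot is the same for all instances and is built only once.

For a query, go to the chunk containing update τ and find the S_p closest to k. If |k−S_p| > M, then for every a we have S_a+ε_a ≥ k exactly when S_a ≥ k. A successor query then finds a.

Otherwise, write the condition as S_a−S_p ≥ k−S_p−ε_a. The right side has absolute value at most 2M, so clipping the left side does not change the outcome. Thus a is determined by W_p, k−S_p and the chunk prefix. These occupy o(log N) bits, so a shared table gives a.

In both cases the offset is k−S_{a−1}−ε_{a−1}. The last update to a comes from the chunk prefix or, failing that, from the snapshot.

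For larger dimension, place a b-ary tree of constant height over the coordinates. Each tree node that receives an update gets the structure above. Its coordinates are the sums under its children, and its updates are those that fall below it. Each update points to its copy in the relevant child. Distributing the updates takes O(m) time per level, using a reusable array of b lists.

A query descends this tree. The returned last update identifies the version to use in the child, and the offset becomes the new k. ∎

## 3. A linear number of events

Contract unary nodes, and expand nodes of higher degree into binary trees. Each original node maps to a node with the same leaf set. So in Sections 3 and 4 we assume that T is a full binary tree with n ≤ N leaves.

At each internal node, call a child with the most leaves *heavy* and the other child *light*. Put the heavy child first in preorder. For a heavy path P, let s_P be the number of leaves below its top node. Its *level* h(P) ≤ log N is the number of light edges above it.

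If one path top is a proper ancestor of another, it has at least twice as many leaves. So the tops with s_P in [2^i,2^{i+1}) have disjoint subtrees, and there are at most N/2^i of them. Therefore

$$\sum_P s_P=O(Ng),\qquad \sum_P\sqrt{s_P}=O(N).\tag{1}$$

### Segments

A node is *c-marked* if it is a leaf of color c, or if c occurs below both its children. Each c-marked node u is the *bottom* of a *segment*. This is the upward path from u that stops just below the next c-marked ancestor, or at the root if there is none. The segment has color c, and its *weight* is the frequency of c at u.

The frequency of c is constant along the segment. The segments containing a node v therefore correspond one-to-one to the colors below v, and their weights are the frequencies at v.

Segments are the pointers of [3], or equivalently the nodes of the single-color trees of [1]. There are fewer than 2n of them. Steps 1 and 2 of [1, Section 4] compute these trees and their weights in O(N) time. One preorder comparison then identifies the upper end of each segment.

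A segment that meets a heavy path P is *local* to P if one of its two end nodes lies on P. Otherwise it is a *through segment* of P. Each segment is local to at most two paths. A through segment enters P from a light child and continues beyond the top of P.

A segment is *born* on P at its lowest node on P. A *bundle* is a maximal nonempty set of through segments of P with the same weight and the same birth node.

**Lemma 7.** There are O(N) bundles in total. In O(N) time one can list them with their paths, birth nodes, weights and sizes.

Within the same time, for every path P and weight f, one can fix an ordering of the weight-f through segments of P in which lower birth nodes come first. Given a pointer to any bundle of P of weight f, the i-th segment in this ordering can be returned in O(1) time. So can the i-th segment of that bundle.

*Proof.* Radix sort all segments by weight, and then by the preorder rank of their bottoms, into an array A. For each level h, define a bit vector B_h by setting B_h[x] = 1 if A[x] is a through segment of some path of level h.

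If the ends of A[x] lie on paths of levels h₁ ≤ h₂, then B_h[x] = 1 exactly when h₁ < h < h₂. So each bit flips at most twice as h increases. Build B_h by copying the packed vector B_{h−1} and applying the flips. All O(log N) vectors, with rank and select support, take O(N) time and words.

Let u be a light child of a node v on P. The segments of weight f with bottom in the subtree of u form a range R(u,f) of A. The only path of level h(P) that they can meet is P. Hence the ones of B_{h(P)} in R(u,f) are exactly the through segments of weight f born at v.

It therefore suffices to examine the following candidate pairs (u,f):

1. all pairs with f ≤ √|u|;
2. the pairs in which f > √|u| is the weight of a segment containing u.

The segments containing u have total weight |u|, so at most √|u| of them are of the second kind. By (1), there are O(N) candidates, counted with repetitions.

To list the second kind, take each segment, of weight f say, and visit successive heavy-path tops u upward from its bottom. Stop when u is outside the segment or |u| ≥ f². Apart from O(1) steps per segment, every step yields a candidate.

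Radix sort the candidates to remove duplicates. Sort their range boundaries and merge them with A to locate all the ranges R(u,f). Two rank queries then give the size of each bundle and the rank of its first one.

Finally, the weight-f segments with bottom in the subtree of the top of P also form a range of A. Its ones in B_{h(P)} are exactly the weight-f through segments of P. Since heavy children come first, preorder visits the light subtrees of P from bottom to top. So these ones are ordered by birth node.

Store with each bundle the rank of its own first one, and the rank of the first one of the earliest bundle with the same P and f. Either access is then a single select query. ∎

The *items* of P are its bundles and its local segments. Let I_P ≥ 1 be their number. By Lemma 7 and (1),

$$\sum_P I_P=O(N),\qquad \sum_P s_P/L=O(N/g^2).\tag{2}$$

## 4. Proof of Theorem 1

We describe the structure for one heavy path P. Whenever lists must be sorted, we sort the lists of all paths together in one radix sort.

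### 4.1 The sweep and the ranking

Sweep P from bottom to top. The *time* of a node v is |v|, which strictly increases along the sweep. Process the births of items in time order, breaking ties arbitrarily.

Suppose that a segment σ is born at v and that its color also occurs below the heavy child of v. The segment σ′ of that color containing the heavy child must end there, so v is the bottom of σ. We say that σ *replaces* σ′. Both segments are local, and σ has strictly larger weight. A segment ceases to be current during the sweep only by being replaced.

For each weight f, maintain two *groups*:

- Th_f holds the through segments of weight f born so far, in the order of Lemma 7. It is represented by its bundles.
- Lo_f is an array of the current local segments of weight f.

At a birth, append the item to its group. If it replaces σ′, then delete σ′ from its array by moving the last entry into its cell and shortening the array. If σ′ is itself last, only shorten the array. The groups are kept in a scratch table indexed by weight, which is cleaned in O(I_P) time and reused for the next path.

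After all births at v, the groups hold exactly the segments containing v. **Define π_v** as their concatenation in the order

$$\ldots,\ \mathrm{Lo}_3,\ \mathrm{Th}_3,\ \mathrm{Lo}_2,\ \mathrm{Th}_2,\ \mathrm{Lo}_1,\ \mathrm{Th}_1 .$$

Each node v stores P, |v| and d(v).

*Band j* consists of the weights in [jL,(j+1)L), for 0 ≤ j ≤ ⌊s_P/L⌋. Suppose a segment of weight f is born and replaces one of weight f′, where f′ = 0 if nothing is replaced. It makes one *crossing* of each threshold jL with f′ < jL ≤ f.

A color whose frequency at the top of P is φ makes ⌊φ/L⌋ crossings in total. Hence

$$P\text{ has at most }s_P/L\text{ crossings.}\tag{3}$$

### 4.2 Listing the top k

During the sweep, maintain a doubly linked list of the current items in the order above. A birth, including any deletion it causes, changes O(1) pointers.

A new item belongs immediately before the first item of the next nonempty group after its own, or at the end of the list if there is none. To find that group, keep for each band a small set of its nonempty groups. Search the band of the new weight f, and then scan the bands downward.

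We insert before deleting the replaced segment, so the scan ends no later than band ⌊f′/L⌋. Its cost is O(1+⌊f/L⌋−⌊f′/L⌋), which is O(1) plus O(1) per crossing made by this birth. By (3), maintaining the list takes O(I_P+s_P/L) time.

Make the list partially persistent. During construction, each item keeps a handle to its latest copy. Store at v the version reached after its births.

To answer top(v,k), walk through that version, expanding bundles one segment at a time by Lemma 7. Every item is nonempty, so each reported color costs O(1) time.

### 4.3 Finding the band of rank k

For j ≥ 1, let C_k[j] be the time of the k-th crossing of jL, if it exists. This is the first time at which at least k colors have frequency at least jL. So C_k is a nondecreasing list, defined on an initial range of j. Put

$$\beta_k(t)=\max\bigl(\{0\}\cup\{j: C_k[j]\le t\}\bigr).$$

For k ≤ d(v), the weight of π_v(k) lies in band β_k(|v|).

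By (3), the lists C_k have total length at most s_P/L. For k > s_P/L the list is empty and β_k = 0, so we store nothing.

Let F_k be the set of positive multiples of k²L that are at most s_P. Then

$$\sum_k |F_k|\le \frac{s_P}{L}\sum_{k\ge1}\frac1{k^2}\le \frac{2s_P}{L}.\tag{4}$$

For each k ≤ s_P/L, apply Lemma 5 to the distinct times in C_k, with fingers F_k. Label each time with its largest j. A query with r = k²L computes β_k(t) in O(ρ(k²L+1)) = O(ρ(k)) time.

### 4.4 Finding the group and the position in it

For each band j, maintain a vector x^j with 2L+1 coordinates. The first counts the current segments of weight at least (j+1)L. The others are the sizes of the groups of band j, in the order of π. Groups of weight zero are empty.

The sweep updates these vectors as follows.

- The birth of an item with z segments adds z to its group's coordinate. We split this into ⌈z/L⌉ updates, each of size at most L.
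- A deletion subtracts 1 from its group's coordinate.
- A crossing of jL adds 1 to the first coordinate of x^{j−1}.

All through segments of P contain its top, so the bundles of P have total size at most s_P. Together with (3), this gives O(I_P+s_P/L) updates. Store the history of each x^j by Lemma 6.

We must also translate a time into a version of x^j. Let E_j be the set of times at which x^j is updated, each labeled with the last update at that time. Apply Lemma 5 to E_j, with a finger set G_j consisting of:

- the times of all crossings of jL, if j ≥ 1;
- for every k, each y ∈ F_k with β_k(y) = j.

The values β_k(y) are computed by merging F_k with C_k. By (3) and (4), Σ_j |G_j| ≤ 3s_P/L.

**Lemma 8.** If t ≤ s_P and j = β_k(t), then [t−k²L, t] contains a point of G_j ∪ {0}.

*Proof.* Let y be the largest multiple of k²L that is at most t. If y = 0, we are done. Otherwise y ∈ F_k. If β_k(y) = j, then y ∈ G_j. If not, then β_k(y) < j, so y < C_k[j] ≤ t. The crossing time C_k[j] belongs to G_j. ∎

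Thus, for t = |v| and j = β_k(t), we find the version of x^j at v in O(ρ(k)) time.

In that version, the first coordinate is less than k and the sum of all coordinates is at least k. Lemma 6 therefore returns, in O(1) time, the group containing π_v(k), its position i in that group, and the last update to the group. The group determines the frequency f.

### 4.5 Finding the color

If the group is Th_f, its last update stores a pointer to a bundle. Lemma 7 then returns the i-th segment in O(1) time.

If the group is Lo_f, we must read cell i of a past version of this array. The next observation keeps that search short.

**Lemma 9.** If π_v(k) has weight f, then fewer than k deletions from Lo_f have occurred up to time |v|.

*Proof.* Each deletion raises the frequency of a color from f to a larger value. Frequencies never decrease along the sweep. So the deletions involve distinct colors, and all of these precede π_v(k) in π_v. ∎

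Stamp each write to a cell of Lo_f with the number of deletions from Lo_f so far, including the current operation.

The δ-th deletion writes to at most one surviving cell. All further writes with stamp δ are appends, to distinct cells beyond the survivors. For δ = 0 there are only appends. This has two consequences:

- The stamps of any one cell are distinct.
- If cell i is occupied at a moment when δ deletions have occurred, then no later write to it has stamp δ.

Hence the content of cell i at that moment is given by its write with the largest stamp at most δ.

Store the stamps of each cell by Lemma 5, with F empty. Each update to the coordinate of Lo_f records the current δ and a pointer to the array of these cell histories. The query reads δ from the last update and searches the history of cell i with t = r = δ. By Lemma 9, δ < k, so this takes O(ρ(k)) time.

### 4.6 Total cost

A selection makes at most three queries to Lemma 5, each taking O(ρ(k)) time, and does O(1) further work.

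For a path P, the total number of updates, list entries, cell writes and instances of Lemmas 5 and 6 is O(I_P+s_P/L). There are O(s_P/L) fingers, each costing O(g²). By (2), the construction time is

$$O(N)+\sum_P O\bigl(I_P+g^2s_P/L\bigr)=O(N).$$

The space obeys the same bound. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

In the *colored predecessor* problem, each key is red or blue, and a query asks for the color of its predecessor. We use the polynomial-universe case of the lower bound of Pătraşcu and Thorup [16, Section 1.3]:

> Let 2 ≤ q ≤ m be powers of two. For m keys in [0,mq), a deterministic structure with m log^{O(1)} m cells of Θ(log m) bits needs Ω(log(2 + log q / log log m)) probes for colored predecessor queries.

Selection needs at least one probe, so we may assume K ≥ 8. Let m = Θ(N) be a power of two that is a sufficiently small fraction of N. Let q be the largest power of two that is at most min(K/4, m^{1/3}). Then log q = Θ(log K).

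We answer a colored predecessor query with one selection and O(1) probes into O(m) extra cells.

**Step 1: reduction to the parity of a rank.** This step follows Belazzougui and Navarro [17]. Delete every key that has the same color as the preceding key, and store the first key and its color. The colors now alternate, so it suffices to find the parity of the number of keys that are at most the query.

Write each key as cm+p, with 0 ≤ c < q and 0 ≤ p < m. Sort the keys by p, and let Z be the resulting sequence of values c. Write rank_c(Z,i) for the number of occurrences of c in Z[1..i]. The number of keys that are at most cm+p equals

$$\#\{\text{keys}<cm\}+\operatorname{rank}_c(Z,i_p),$$

where i_p is the number of keys with low part at most p. Tabulate the first term and i_p in O(m) cells. It remains to compute the parity of rank_c(Z,i).

**Step 2: balancing the sequence.** Cut Z into *windows* of q symbols and *rounds* of q windows. The last window and the last round may be shorter.

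Within a round, divide the occurrences of each symbol c into *batches*. Scan the windows in order, and close the current batch at the end of a window if it has at least q occurrences. Also close it at the end of the round.

Every batch has fewer than 2q occurrences. A round has at most q batches of size at least q, and at most q other nonempty batches. Give the nonempty batches of the round distinct numbers from {1,…,2q}.

Replace each occurrence by its batch number. Then pad the end of each round so that every number occurs exactly 2q times in it. The resulting sequence Z′ has length O(m). In any prefix of Z′, the counts of any two numbers differ by at most 2q.

If c occurs in a window, its occurrences there are exactly those of one batch number a. So for every position i in that window,

$$\operatorname{rank}_c(Z,i)=\operatorname{rank}_a(Z',i')+e.$$

Here i′ is the position of Z′ corresponding to i, and (a,e) depends only on the window and c. If c is absent from the window, its rank is constant there. A table of O(m) cells stores this information for all windows and symbols.

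**Step 3: the caterpillar.** We define a sequence of leaf colors and take the caterpillar whose spine subtrees are its prefixes. For each a ∈ {1,…,2q}, use two colors X_a and Y_a, and put

$$b_a=(2q-a+1)(2q+2).$$

Start the sequence with b_a+1 copies of X_a and b_a copies of Y_a, for every a. This takes O(q³) = O(m) leaves.

Then scan Z′. For the r-th occurrence of a, append two copies of Y_a if r is odd, and two copies of X_a if r is even. The tree has O(m) nodes, which is at most N by the choice of m.

Consider the node reached after a prefix of Z′ that contains r_a copies of each a. The two colors of pair a have frequencies b_a+r_a+1 and b_a+r_a. The more frequent one is X_a exactly when r_a is even. Moreover,

$$(b_a+r_a)-(b_{a+1}+r_{a+1}+1)\ \ge\ (2q+2)-2q-1\ >\ 0 .$$

So all frequencies at this node are distinct, and the more frequent color of pair a has rank 2a−1 ≤ K. Either its identity or its frequency reveals the parity of r_a.

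A selection algorithm with t probes therefore solves colored predecessor with t+O(1) probes. Since t ≥ 1, we get t = Ω(ρ(K)). ∎

## 6. Proof of Theorem 3

We return to the original ordered tree. We use the succinct trees of Navarro and Sadakane [18], which take O(N) bits and are built in O(N) time. They support in O(1) time the operations parent, subtree size, preorder rank and select, leaf rank and select, and leftmost and rightmost leaf. Store T in this form.

Let μ(v) be the frequency of a mode of v. During construction, Theorem 1 supplies μ(v) and the segment of a mode for every v. A bottom-up pass over the single-color trees supplies the leftmost and rightmost leaves of that color below v, in the original leaf order. All of this takes O(N) time and is discarded afterwards.

**Frequencies.** We use a unary encoding like the one in Sadakane's document counting structure [19]. Put e(v) = 0 at leaves, and at internal nodes put

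$$e(v)=\sum_{u\text{ child of }v}\mu(u)-\mu(v)\ \ge 0 .$$

Telescoping gives

$$\mu(v)=|v|-\sum_{u\text{ in the subtree of }v}e(u).$$

In particular, the sum of all e(u) is at most n. Write these values in unary, in preorder, using at most 2N bits. A subtree is a preorder interval, so two select queries give its sum, and hence μ(v).

**Witnesses.** At each internal node, choose a child with the most leaves as heavy, and call the others light. Call v *fresh* if it is a leaf, or if μ(v) exceeds the value of μ at its heavy child. A leaf is its own witness.

At a fresh internal node v, the chosen mode must occur outside the subtree of the heavy child. So its leftmost or its rightmost leaf below v lies outside that subtree. Take such a leaf as the witness.

Let ℓ(v) be the total number of leaves under the light children of v. The witness is among the first ℓ(v) or the last ℓ(v) leaves of v. Encode it by a side bit and an offset, in O(1+log(1+ℓ(v))) bits.

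As in (1), at most N/2^i light nodes u have |u| in [2^i,2^{i+1}). Hence

$$\sum_v\log(1+\ell(v))\le\sum_{u\text{ light}}\log(1+|u|)\le\sum_{i\ge0}\frac{N(i+1)}{2^i}=O(N).$$

Concatenate the codes in preorder, using a dummy bit for each node that needs no code. Mark the start of each code in a second bit vector. This takes O(N) bits and gives O(1)-time access to every code.

**Finding the fresh node.** Join each non-fresh node to its heavy child. This partitions T into downward *chains*, each ending at a fresh node. The value μ is constant along a chain, so the witness of its bottom node is valid for the whole chain. It remains to find the bottom of the chain of v.

Associate with a chain from a down to b the preorder interval [pre(a), pre(b)]. A node in this interval is either on the chain or in a subtree hanging to the left of it. Such a subtree lies wholly inside the interval and is a union of chains.

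If two chain intervals meet, the top of one chain lies in the interval of the other, and hence in one of these hanging subtrees. Its whole interval then lies in that subtree. So the intervals are nested or disjoint, and an inner interval contains no node of an outer chain. The chain of v is therefore the one with the innermost interval containing pre(v).

Form the containment tree of these intervals, with an extra root and with the positions 1,…,N as its leaves in order. It has O(N) nodes, and we store it succinctly. Take the parent of leaf pre(v), and then the rightmost leaf of that parent. This gives the bottom of the chain of v in O(1) time.

Decoding the witness of that node completes the query. If the leaf colors are stored in a packed array of n⌈log Δ⌉ bits, one more access returns the mode itself. ∎

## References

1. J. Zhou, B. Bals, M. Tinca, A. Guan, P. Charalampopoulos, G. Loukides, S. P. Pissis. Subtree mode and applications. arXiv:2511.01376, 2025.
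2. J. Zhou, B. Bals, S. Chakraborty, G. Loukides, S. P. Pissis, K. Sadakane. Nearly-optimal dynamic subtree mode. arXiv:2611.37616, 2026.
3. W.-K. Hon, R. Shah, J. S. Vitter. Space-efficient framework for top-k string retrieval problems. FOCS 2009.
4. G. Navarro, Y. Nekrich. Time-optimal top-k document retrieval. SIAM J. Comput. 46(1), 2017. arXiv:1307.6789.
5. R. Shah, C. Sheng, S. V. Thankachan, J. S. Vitter. On optimal top-k string retrieval. arXiv:1207.2632, 2012.
6. G. Navarro, Y. Nekrich. Top-k document retrieval in compressed space. SODA 2025.
7. J. I. Munro, G. Navarro, R. Shah, S. V. Thankachan. Ranked document selection. SWAT 2014; Theoret. Comput. Sci., 2020.
8. M. Pătraşcu, M. Thorup. Dynamic integer sets with optimal rank, select, and predecessor search. FOCS 2014.
9. T. Hagerup, P. B. Miltersen, R. Pagh. Deterministic dictionaries. J. Algorithms 41(1), 2001.
10. M. Babenko, P. Gawrychowski, T. Kociumaka, T. Starikovskaya. Wavelet trees meet suffix trees. SODA 2015.
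11. J. R. Driscoll, N. Sarnak, D. D. Sleator, R. E. Tarjan. Making data structures persistent. J. Comput. Syst. Sci. 38(1), 1989.
12. D. E. Willard. Log-logarithmic worst-case range queries are possible in space Θ(N). Inform. Process. Lett. 17(2), 1983.
13. P. Bose, K. Douïeb, V. Dujmović, J. Howat, P. Morin. Fast local searches and updates in bounded universes. Comput. Geom. 46(2), 2013.
14. R. Raman, V. Raman, S. S. Rao. Succinct dynamic data structures. WADS 2001.
15. G. S. Brodal, B. Gfeller, A. G. Jørgensen, P. Sanders. Towards optimal range medians. Theoret. Comput. Sci. 412(24), 2011.
16. M. Pătraşcu, M. Thorup. Time-space trade-offs for predecessor search. STOC 2006. arXiv:cs/0603043.
17. D. Belazzougui, G. Navarro. Optimal lower and upper bounds for representing sequences. ACM Trans. Algorithms 11(4), 2015.
18. G. Navarro, K. Sadakane. Fully functional static and dynamic succinct trees. ACM Trans. Algorithms 10(3), 2014.
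19. K. Sadakane. Succinct data structures for flexible text retrieval systems. J. Discrete Algorithms 5(1), 2007.
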